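# Optimal bounds on on-shell interference in Higgs final states

Claude

*Autonomous unpublished manuscript*

**Abstract.** The interference of a heavy Higgs boson with the 125 GeV state and the continuum in $gg\to ZZ$ is usually computed for chosen masses, widths and width schemes. We bound it for all Higgs portal sectors with a given mixing angle, allowing any number of heavy states and any hidden decays. For a flat mass window we find the exact range in closed form; its boundary is traced by the minimal one-singlet model. For a general acceptance we give a necessary and sufficient condition for that model to be the worst case. We also show that interference grows at most logarithmically with the signal. Finally, we construct the unique bounded weight that cancels it for all line shapes contained in a window and having a given mean squared mass.

## I. Introduction

The measured Higgs couplings leave room for a small admixture of gauge singlets. In such Higgs portal scenarios [1], the coupling strength that the 125 GeV boson loses is carried by additional scalars, and $gg\to ZZ\to4\ell$ is among the best channels in which to look for them. Their signal interferes with the off-shell light Higgs boson and with the continuum [2].

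Englert, Low and Spannowsky [3] studied this effect in windows of $\pm50$ GeV around $m_H=180$ and $350$ GeV, for $\cos^2\chi=0.9$ and $\Gamma_H/m_H\lesssim0.25$. They found modifications of up to about 30% that depend on the width scheme, and of about 10% once the continuum is included. Kauer and O'Brien [4] found that a cut at one width around the peak leaves 6–20% of the signal in $ZZ$. Other models, channels and loop corrections have been treated since [5]. Interference is now part of the CMS broad-resonance search [6], and it can be parametrized by templates [7] or by a complex Fano parameter [8].

All of these analyses start from a specified resonance line shape. A hidden sector need not respect this choice. It can contain several overlapping states, whose propagator is not a sum of Breit-Wigner terms [9], or thresholds and continua. A scan over one mass and one width does not by itself bound these cases.

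In this note we replace the scan by an optimization over all portal sectors, and solve it exactly for flat windows. To our knowledge no optimal bound of this kind has been given before. The tools are classical. The Källén-Lehmann representation was applied to the Higgs propagator in Ref. [10]. Our comparison inequality is a half-plane form of Littlewood's subordination principle, combined with a Boole-type identity [11]. Related arguments give bandwidth limits for passive electromagnetic systems [12].

Section II defines the models and observables. In Sec. III we show that a single resonance bounds all others. Section IV treats the interference with the light Higgs boson, and Sec. V adds the continuum.

## II. The setup

### A. The Higgs portal scenario

We assume that the hidden sector enters $gg\to ZZ$ only through the propagator of the CP-even doublet component,

$$G(s)=\frac{\cos^2\chi}{m_h^2-s}+D(s),\qquad \epsilon\equiv\sin^2\chi .\tag{1}$$

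As in Refs. [3,4], we neglect electroweak corrections, including the off-diagonal $h$–$H$ width.

A *Nevanlinna function* is analytic in the upper half-plane and has a non-negative imaginary part there. We use three standard facts [13]:

1. The class is closed under sums, composition and $N\to-1/N$.
2. Every member has the form $N(z)=\alpha+\beta z+\int\big[\frac1{\mu-z}-\frac{\mu}{1+\mu^2}\big]d\nu(\mu)$, with $\alpha$ real, $\beta\ge0$ and $\nu\ge0$.
3. If $-iyN(iy)\to c<\infty$ as $y\to\infty$, then $N(z)=\int d\nu/(\mu-z)$ with total weight $c$. In this case $\int{\rm Im}\,N(s+iy)\,ds=\pi c$ for all $y>0$.

First switch off the decays through the doublet component. The heavy part $D_{\rm hid}$ of the propagator then has a positive spectral measure of weight $\epsilon$. Hence $-\epsilon/D_{\rm hid}=s+\Sigma(s)$, where $\Sigma$ is Nevanlinna and $\Sigma(iy)/y\to0$.

All heavy states reach Standard Model (SM) final states through the same doublet component. Resumming these decays with a fixed width gives $-1/D=-1/D_{\rm hid}+i\gamma$, where $\gamma=m_H\Gamma_{\rm SM}(m_H)$. Therefore

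$$D(s)=\frac{-\epsilon}{s+\Sigma(s)+ig},\qquad g=\epsilon\gamma .\tag{2}$$

We write $\mathcal P_g$ for the set of all functions (2), with $\Sigma$ otherwise arbitrary. Masses, further singlets and hidden decays all reside in $\Sigma$. The *minimal model* has $\Sigma=-m_*^2$, a real constant.

A larger $g$ selects broader sectors. The set $\mathcal P_0$ contains all the others, as well as models with a running SM width. Every member has the form $D=\int d\rho(\mu)/(\mu-s-i0)$, with $\rho\ge0$ of weight $\epsilon$. Equation (2) also gives

$$g|D|^2\le\epsilon\,{\rm Im}\,D,\tag{3}$$

with equality in the minimal model.

### B. Signal and interference

The amplitude is $\mathcal A\,G(s)+\mathcal C$, where $s=m_{4\ell}^2$ and $\mathcal C$ is the continuum. Any weighted event count is a sum $B+S+I$. Here $B$ is the rate without heavy states, and

$$S=\int a\,|D|^2ds,\qquad I=2\,{\rm Re}\int k^*D\,ds,\tag{4}$$

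$$a=\langle|\mathcal A|^2\rangle,\qquad k=\frac{a\cos^2\chi}{m_h^2-s}+\langle\mathcal A^*\mathcal C\rangle .\tag{5}$$

The brackets denote integration at fixed $s$, including parton densities, cuts and detector response. This structure holds at every order in QCD. We take $a$ and $k$ to be bounded and supported on a finite range above $m_h^2$.

## III. Width and propagator

The three prescriptions compared in Ref. [3] fit into this description as follows.

**Breit-Wigner (BW).** Here $D=\epsilon/(s_H-s)$ with $s_H=m_H^2-im_H\Gamma_H$. It belongs to $\mathcal P_g$ whenever $-{\rm Im}\,s_H\ge g$.

**Seymour (MS) [14].** This is the same function with $s_H=m_H^2/(1+i\Gamma_H/m_H)$.

**Goria-Passarino-Rosco (GPR) [15].** The vertices are evaluated at $s_H$ and the remainder is assigned to the background. If the remainder is kept, the amplitude equals the MS one. If it is discarded, the result is not of the form $\mathcal AG+\mathcal C$, and we do not consider it.

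A bound on $\mathcal P_g$ thus covers the complete amplitude in all three schemes. Let $D_0(s)=-\epsilon/(s+ig)$ be the minimal model, up to a shift of $s$.

**Result 1.** *Let $g>0$, and let $\Phi\ge0$ be a convex function on the complex plane that vanishes near the origin. For every $D\in\mathcal P_g$,*

$$\int_{\mathbb R}\Phi(D(s))\,ds\le\int_{\mathbb R}\Phi(D_0(s))\,ds .\tag{6}$$

To see this, write $D=D_0\circ T$ with $T(z)=z+\Sigma(z)$. The function $\Phi(D_0(z))$ is subharmonic, continuous up to the real axis, and zero at large $|z|$. It is therefore bounded by its Poisson integral. At the point $T(s+iy)$ this reads

$$\Phi(D(s+iy))\le\frac1\pi\int du\,\Phi(D_0(u))\,{\rm Im}\frac1{u-T(s+iy)} .$$

For real $u$, the function $1/(u-T(z))$ is Nevanlinna with weight one. By fact 3, its imaginary part integrates over $s$ to $\pi$. Integrating the inequality over $s$ and letting $y\to0$ gives Eq. (6) by Fatou's lemma.

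We now apply this to a mass window. Let $0\le\omega(s)\le1$ with $\int\omega\,ds=L$, and define

$$p+iq=\frac1\epsilon\int\omega D\,ds,\qquad A=\frac{L}{2g}.$$

**Result 2.** *For every $D\in\mathcal P_g$, the point $(p,q)$ lies in the convex region*

$$\cosh p\le\cos q+A\sin q,\qquad 0\le q<\pi .\tag{7}$$

*Equivalently, $p\cos\varphi+q\sin\varphi\le f(\varphi,A)$ for all $\varphi$, where*

$$f(\varphi,A)=\cos\varphi\;{\rm arsinh}(A\cos\varphi)+\sin\varphi\left[\arctan A+\arcsin\frac{A\sin\varphi}{\sqrt{1+A^2}}\right].\tag{8}$$

*If $\omega$ is the indicator of an interval, every point of the region except the origin is attained by a single pole. The boundary is attained by the minimal model.*

We begin with a single pole and an interval $[s_1,s_2]$. Then

$$p+iq=\log\frac{s_H-s_1}{s_H-s_2}.$$

Let $r_{1,2}$ be the distances from the pole to the two edges, and put $g'=-{\rm Im}\,s_H$. We have $e^p=r_1/r_2$, and $q$ is the angle at the pole in the triangle $s_1s_Hs_2$. The area formula and the law of cosines give

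$$r_1r_2\sin q=Lg',\qquad L^2=2r_1r_2(\cosh p-\cos q).$$

Thus $\cosh p=\cos q+(L/2g')\sin q$. As the mass varies, this closed curve is traced completely, apart from the origin. The curves with $g'\ge g$ fill the region (7).

With $q_0=\arctan A$, the region is $\cosh p\le\sqrt{1+A^2}\cos(q-q_0)$, which is convex. The maximum of $p\cos\varphi+q\sin\varphi$ occurs where

$$\sinh p=t\cos\varphi,\qquad \sqrt{1+A^2}\,\sin(q-q_0)=t\sin\varphi,\qquad t>0 .$$

The boundary equation then fixes $t=A$, which gives Eq. (8).

Now let $D$ and $\omega$ be arbitrary. For $\varphi=-\pi/2$ the claim is just ${\rm Im}\,D\ge0$. For any other $\varphi$ and $\eta>0$, consider the set

$$J=\{u:\ {\rm Re}\,[e^{-i\varphi}D_0(u)]>\eta\}=\{u:\ \eta(u^2+g^2)+\epsilon u\cos\varphi-\epsilon g\sin\varphi<0\}.$$

It is an interval, whose length decreases continuously from infinity to zero as $\eta$ increases. Choose $\eta$ so that this length is $L$. Result 1 with $\Phi(D)=({\rm Re}[e^{-i\varphi}D]-\eta)_+$ yields

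$$\int\omega\,{\rm Re}[e^{-i\varphi}D]\,ds\le\eta L+\int\Phi(D)\,ds\le\eta L+\int\Phi(D_0)\,du=\int_J{\rm Re}[e^{-i\varphi}D_0]\,du .$$

The last expression is a single-pole integral over an interval of length $L$, so it is at most $\epsilon f(\varphi,A)$. This proves Result 2.

The centre of $J$ also locates the worst case. For $\varphi=0$ or $\pi$ it is a resonance at a distance $\sqrt{L^2/4+g^2}$ from the centre of the window, just beyond an edge.

## IV. Signal-signal interference

Without the continuum, $k$ is real and negative. Put $\kappa=\sup|k|$ and $L=\int|k|\,ds/\kappa$. Result 2 gives

$$|I|\le2\kappa\,\sin^2\chi\;{\rm arsinh}\frac{L}{2g}.\tag{9}$$

This holds for any parton densities, cuts and QCD corrections. No smaller function of $\kappa$ and $L$ will do, because a flat $k$ attains it.

To express Eq. (9) as a signal strength, reweight the events in the window so that

$$a(s)=\frac{m_H\Gamma_{\rm SM}}{\pi}\,\frac{s-m_h^2}{m_H^2-m_h^2}.$$

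Then $k$ is flat. A narrow state at $m_H$ gives $S=\epsilon^2\Gamma_{\rm SM}/\Gamma_H$, which is its usual signal strength. The largest possible shift of this quantity is exactly

$$\max_{\mathcal P_g}|I|=\frac2\pi\,\sin^2\chi\cos^2\chi\,\frac{m_H\Gamma_{\rm SM}}{m_H^2-m_h^2}\;{\rm arsinh}\frac{s_2-s_1}{2g}.\tag{10}$$

The fixed-width assumption can be removed if we use the size of the signal instead.

**Result 3.** *For every $D\in\mathcal P_0$ and every $g'>0$,*

$${\rm Re}\Big[e^{-i\varphi}\!\int\omega D\,ds\Big]\le\epsilon f\Big(\varphi,\frac L{2g'}\Big)+\frac{g'}{\epsilon}\int\omega|D|^2ds .\tag{11}$$

*In particular, with $r=(L/\epsilon^2)\int\omega|D|^2ds$,*

$$|p|\le1+{\rm arsinh}(r/2).\tag{12}$$

*For an interval, Eq. (12) exceeds the optimal bound by at most one.*

Indeed, $D'=D/(1-ig'D/\epsilon)$ belongs to $\mathcal P_{g'}$. The denominator has real part at least one, so $|D-D'|\le g'|D|^2/\epsilon$. Applying Result 2 to $D'$ gives Eq. (11), and the choice $g'=L/r$ gives Eq. (12).

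For the last statement, take a zero-width state at a distance $d$ outside the window. It has $|p|=\log(1+L/d)$ and $r=L^2/[d(d+L)]$. Hence $|p|={\rm arcosh}(1+r/2)\ge{\rm arsinh}(r/2)$.

Interference therefore grows only as the logarithm of the signal, whereas the Cauchy-Schwarz inequality would allow $|p|=\sqrt r$.

Suppose now that the SM width runs in an arbitrary way, with $\sqrt s\,\Gamma_{\rm SM}(\sqrt s)\ge\gamma_{\min}$ inside the window. Then $\gamma_{\min}|D|^2\le{\rm Im}\,D$ there, so $r\le\pi L/(\epsilon\gamma_{\min})$. Equation (10) remains an upper bound if its last factor is replaced by $1+{\rm arsinh}[\pi L/(2\epsilon\gamma_{\min})]$.

Table I evaluates these formulae for the two windows of Ref. [3]. We use $m_h=125$ GeV and $\Gamma_{\rm SM}=0.0049,\ 0.63,\ 8.4,\ 15.2$ GeV at masses of $130,\ 180,\ 300,\ 350$ GeV [16].

| $m_H$ | $g=\epsilon\, m_H\Gamma_{\rm SM}$ | $g=0.05\,m_H^2$ | $g=0.25\,m_H^2$ | running SM width |
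|---|---|---|---|---|
| 180 GeV | 0.0031 | 0.0012 | 0.00060 | 0.0060 |
| 350 GeV | 0.014 | 0.0070 | 0.0028 | 0.022 |

*Table I. Bounds on the absolute shift of the signal strength caused by the light Higgs boson, for $\cos^2\chi=0.9$ and the reweighted window $m_H\pm50$ GeV. The first three entries in each row are attained. The minimal model has signal strength 0.1.*

## V. Signal-signal-background interference

How much of this survives when the continuum makes $k$ complex? For a constant phase, $k=\kappa\,\omega\,e^{i\varphi}$, Result 2 gives

$$-2\kappa\epsilon\,f(\varphi+\pi,A)\le I\le2\kappa\epsilon\,f(\varphi,A),\tag{13}$$

and both sides are optimal for a flat window. Any $k$ is a sum of at most four such terms, namely the positive and negative parts of its real and imaginary parts. Their bounds add.

By Eq. (3), the replacement $k\to k+i\epsilon a/2g$ turns any upper bound on $I$ into one on the full excess $S+I$. For flat $a$ and $k$, this bound is again attained by the minimal model.

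We can also bound the relative modification of the rate, which is the quantity studied in Ref. [3]. Let $k$ have constant phase and put $b=\sup|k|/a$. Choosing $g'=\epsilon\lambda/2b$ in Eq. (11) gives $I\le2\kappa\epsilon f(\varphi,bL/\epsilon\lambda)+\lambda S$, and similarly for $-I$. Thus, for all masses and widths,

$$\frac{|I|}{B+S}\le\lambda,\qquad\text{where }\lambda\text{ solves}\qquad\lambda B=2\kappa\epsilon\max_{\psi\in\{\varphi,\varphi+\pi\}}f\Big(\psi,\frac{bL}{\epsilon\lambda}\Big).\tag{14}$$

As an idealized example, take $a$ and $k$ flat and real, with $B=n\,ab^2L$. Set $\xi=bL/\epsilon=5.9$, the light-Higgs value at $m_H=350$ GeV. Equation (14) becomes $n\xi\lambda=2\,{\rm arsinh}(\xi/\lambda)$, which gives $\lambda<0.15$ for $n=10$ and $\lambda<0.022$ for $n=100$. The zero-width states of Sec. IV reach 0.12 (at $r=100$) and 0.018 (at $r=650$), so little is lost.

### A. General acceptance

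When $k$ is not flat, the explicit bounds above need not be attained. We can still decide exactly whether a scan of the minimal model finds the worst case.

Define $F(z)=\int k^*(s)\,ds/(z-s)$ for ${\rm Im}\,z<0$, with boundary values taken from below. A single pole gives $I=2\epsilon\,{\rm Re}\,F(s_H)$. Let $s_*=m_*^2-ig$ be a stationary point of the mass scan, so that ${\rm Re}\,F'(s_*)=0$, and let $I_*$ be the interference there. For real $\mu$ put

$$C(\mu)={\rm Re}\int\frac{k^*(s)\,ds}{(s-s_*)^2(\mu-s-i0)}={\rm Re}\,\frac{F(\mu)-F(s_*)-(\mu-s_*)F'(s_*)}{(\mu-s_*)^2}.\tag{15}$$

**Result 4.** *For every $D\in\mathcal P_g$ with $g>0$,*

$$I\le I_*+4\epsilon\,\sup_\mu\big[\,|\mu-s_*|^2C(\mu)\big]_+ .\tag{16}$$

*The value $I_*$ is the maximum over $\mathcal P_g$ if and only if $C\le0$ almost everywhere.*

*Suppose further that $k$ is three times continuously differentiable on the real line. Suppose also that ${\rm Re}\,F(\mu)$ has a unique global maximum, which is positive and non-degenerate. Then the minimal model is exactly extremal for all sufficiently small $g$.*

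Lower bounds follow from $k\to-k$.

For the proof, write $D=-\epsilon/(s-s_*+\tau)$ with $\tau=\Sigma+m_*^2$, which we may assume is not identically zero. A Schur-type transformation gives

$$D=\frac{\epsilon}{s_*-s}+\frac{\epsilon\,E(s)}{(s-s_*)^2},\qquad-\frac1E=-\frac1\tau-\frac1{s-s_*}.\tag{17}$$

Both terms in $-1/E$ are Nevanlinna, so $E$ is Nevanlinna too. It has no linear term, because $\tau$ has none.

The second term alone shows that $|E(z)|\le|z-s_*|^2/({\rm Im}\,z+g)$. The measure $\nu$ of $E$ therefore has a locally bounded density. At $z=\bar s_*$ the same estimate gives

$$g\int\frac{d\nu(\mu)}{|\mu-s_*|^2}={\rm Im}\,E(\bar s_*)\le2g .\tag{18}$$

Now insert Eq. (17) and the representation of $E$ into Eq. (4). All real, $s$-independent terms of $E$ drop out because ${\rm Re}\,F'(s_*)=0$. For the same reason $C=O(\mu^{-2})$ at large $\mu$. Together with the bounded density, this justifies exchanging the integrals and taking the $i0$ limit. We obtain the identity

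$$I=I_*+2\epsilon\int C(\mu)\,d\nu(\mu).\tag{19}$$

With Eq. (18), this proves Eq. (16) and the sufficiency of $C\le0$.

Conversely, let $H$ mix weakly with a second singlet, so that $\tau=t/(\mu-iy-s)$ with $t,y>0$. To first order in $t$, the change of $I$ is $2\epsilon t$ times the Poisson average of $C$ at $(\mu,y)$. If $C>0$ on a set of positive measure, one of these averages is positive, and $I_*$ is not the maximum.

In the smooth case, $F$ is bounded and twice continuously differentiable up to the real axis. Let $\mu_0$ be the maximum of ${\rm Re}\,F(\mu)$, and let $s_*$ maximize ${\rm Re}\,F$ on the line ${\rm Im}\,z=-g$. Then $s_*\to\mu_0$ as $g\to0$. We check the sign of $C$ in two regions.

- On a bounded interval around $\mu_0$, the divided difference (15) converges uniformly to ${\rm Re}[F(\mu)-F(\mu_0)]/(\mu-\mu_0)^2$. This limit is continuous and strictly negative, including at $\mu_0$.
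- Outside that interval we have
$$|\mu-s_*|^2C={\rm Re}\Big\{[F(\mu)-F(s_*)]\frac{\mu-\bar s_*}{\mu-s_*}\Big\}-g\,{\rm Im}\,F'(s_*).$$
This converges uniformly to ${\rm Re}[F(\mu)-F(\mu_0)]$, which is negative and bounded away from zero.

Hence $C<0$ everywhere for small $g$, which completes the proof.

### B. Removing the interference

For states inside the window, a suitable event weight $w(s)$ does more than bound the effect. Assume that $k$ is Hölder continuous on $[s_1,s_2]$, with ${\rm Re}\,k\ne0$ there. Write $k=\pm|k|e^{i\varphi(s)}$ with $|\varphi|<\pi/2$. For orientation, the top-loop amplitudes tabulated in Ref. [8] correspond to $|\varphi|$ between about $1^\circ$ and $42^\circ$ for masses of 357–805 GeV.

Following Muskhelishvili and Omnès [17], define

$$Y(z)=\sqrt{(z-s_1)(z-s_2)}\;\exp\Big[\frac1\pi\int_{s_1}^{s_2}\frac{\varphi(u)\,du}{z-u}\Big],\qquad\mu_*=\frac{s_1+s_2}2-\frac1\pi\int_{s_1}^{s_2}\varphi\,du .\tag{20}$$

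The point $\mu_*$ lies inside the window and moves continuously with it, so the window can be positioned to give $\mu_*=m_H^2$. Below, $L=s_2-s_1$.

**Result 5.** *The weight $w=|Y|/|k|$, set to zero outside the window, is bounded and non-negative. For every $D\in\mathcal P_0$ with finite signal it gives*

$$\Big|\,I\mp2\pi\int_{s_1}^{s_2}(\mu-\mu_*)\,d\rho\,\Big|\le2\pi L\,\rho\big(\mathbb R\setminus[s_1,s_2]\big).\tag{21}$$

*In particular, $I=0$ for every spectrum contained in the window with mean $\mu_*$. Up to normalization, no other bounded real weight has this property.*

Inserting the spectral representation of $D$ into Eq. (4) gives $I=\int K\,d\rho$, with

$$K(\mu)=2\,{\rm P}\!\!\int\frac{w\,{\rm Re}\,k}{\mu-s}\,ds+2\pi\,w(\mu)\,{\rm Im}\,k(\mu).\tag{22}$$

On the cut, $Y(s+i0)=i|Y|e^{-i\varphi}$. Therefore $w\,{\rm Re}\,k=\pm{\rm Im}\,Y$ and $w\,{\rm Im}\,k=\pm{\rm Re}\,Y$.

At the edges $Y$ vanishes, with exponents $\frac12+\varphi(s_1)/\pi$ and $\frac12-\varphi(s_2)/\pi$, both between 0 and 1. At infinity $Y=z-\mu_*+O(1/z)$. Hence

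$$Y(z)=z-\mu_*+\frac1\pi\int_{s_1}^{s_2}\frac{{\rm Im}\,Y(s)}{s-z}\,ds .$$

The real part of this relation turns Eq. (22) into $K=\pm2\pi(\mu-\mu_*)$ inside the window. Outside it, $K=\pm2\int{\rm Im}\,Y\,ds/(\mu-s)$ with ${\rm Im}\,Y\ge0$. So $|K|$ decreases away from its edge values, which are at most $2\pi L$. This proves Eq. (21).

For uniqueness, note that any weight with the stated property must have $K\propto\mu-\mu_*$ in the window. Subtracting a multiple of $w$ leaves a bounded real weight $v$ whose $K$ vanishes there. By Eq. (22), the function

$$V(z)=\frac1\pi\int\frac{v\,{\rm Re}\,k}{s-z}\,ds$$

then has the boundary value $ivk^*$. Thus $V/Y$ is real on the cut and continues analytically across it. Its edge singularities are weaker than poles, and it vanishes at infinity. Liouville's theorem gives $V=0$, and so $v=0$.

Without the continuum, $\varphi=0$ and $K$ is odd about the centre of the window. The cancellation is then exact even when the tails extend beyond the window. It holds for a BW or MS pole of any width, provided ${\rm Re}\,s_H$ is at the centre. With the continuum, the tails leave the remainder shown in Eq. (21).

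What does this mean in practice? The function $k$ is built from SM amplitudes and $\cos^2\chi$, so it needs to be computed only once for each analysis. One-dimensional integrals then give an interference uncertainty that is valid for all portal sectors, and show whether it is optimal. We have not carried out this simulation; the numbers quoted above are evaluations of closed formulae. The bounds for a running width and for the ratio (14) are not exactly optimal. Electroweak corrections and additional doublets lie outside our assumptions.

## VI. Conclusions

On-shell interference in heavy Higgs searches can be controlled without choosing a line shape or a width scheme. For a flat window, its exact range over all portal sectors is given by Eq. (7), and no sector exceeds the minimal singlet model. For other acceptances, the sign of one function decides whether that model remains the worst case. Interference grows at most logarithmically with the signal, and a unique weight removes it for all spectra contained in a window with a given mean squared mass.
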